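\documentclass[]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\aut}{\mathcal{A}}

\begin{document}

\title{Separating History-deterministic Parikh Automata by a Single Swap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Parikh automaton adds up vectors along a run and inspects the sum when the input ends.
It is history-deterministic if its choices can be made without looking ahead.
Erlich, Grobler, Guha, Jecker, Lehtinen, and Zimmermann proved that such automata lie strictly between deterministic and nondeterministic Parikh automata in expressive power.

We give a short, self-contained proof of this theorem, with the same two witness languages.
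Both separations come from swapping two loops in a run on the word $ab\,a^2b^2\cdots a^nb^n$.
The same swap, used as an involution, also proves that history-deterministic and unambiguous Parikh automata are incomparable.
\end{abstract}

\section{Introduction}

For most kinds of automata with unbounded memory, nondeterminism adds expressive power.
It is then natural to ask how much of that power comes from guessing the future of the input.
History-determinism~\cite{Col09,HP06} makes the question precise: the automaton may have choices, but it must be able to make them knowing only the letters read so far.

Parikh automata (PA), due to Klaedtke and Rue\ss~\cite{KR}, are finite automata with counters whose values matter only at the end of a run.
Their history-deterministic version (HDPA) was introduced by Erlich et al.~\cite{EGGJLZ}, whose main theorem places HDPA strictly between deterministic Parikh automata (DPA) and PA.
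Bose, Purser, and Totzke obtained corresponding separations for vector addition systems~\cite{BPT23}.

The proof in~\cite{EGGJLZ} treats the two separations by different means.
For the first, it combines two earlier results: DPA are closed under complement~\cite{KR}, and no PA accepts the prefixes of Dyck words~\cite[Proposition~11]{CFM13}.
For the second, it establishes a pumping lemma for HDPA and applies it by distinguishing four cases, according to the shape of the factor that is moved.

That pumping lemma rests on an old observation: since addition is commutative, the loops of a run can be rearranged.
This is the idea behind the interchange lemma for automata over abelian groups~\cite{DM00,MS01}, Elder's swapping lemma~\cite{Eld05}, the pumping lemmata of Cadilhac, Finkel, and McKenzie~\cite{CFM11}, and the shifting argument of Guha et al.~\cite{GJLZ22}.
The other standard method for lower bounds is to count configurations (see~\cite{CFM11}).
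In its usual form it requires superpolynomially many Myhill--Nerode classes among the words of a given length, which neither witness language of~\cite{EGGJLZ} has.

\subsection*{Our contributions}

We derive both separations from one application of the pigeonhole principle to the states of the automaton.
The witness languages are those of~\cite{EGGJLZ}, which takes them from~\cite{CFM13}.
From~\cite{EGGJLZ} we also take the observation that a resolver treats all words with a common prefix alike on that prefix, and we rearrange loops as in the works above.
What we add is the choice of the word and of the places to cut it.
If $ab\,a^2b^2\cdots a^nb^n$ is cut after its blocks of $a$'s, then a swap moves a prefix into the first witness language and, at the same time, out of the second.
The proof therefore needs no pumping lemma, case analysis, closure property, or growth estimate, and it uses no result from the literature.

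Further, we reprove the second expressiveness theorem of~\cite{EGGJLZ}, the incomparability of history-determinism and unambiguity.
The original proof introduces a third language and imports its inherent ambiguity from the work of Bostan et al.\ on holonomic series~\cite{BCKN20}.
Here the same two languages suffice: the swap pairs up a set of runs that would have odd size in an unambiguous automaton.
We are not aware of an earlier use of this parity argument for Parikh automata.

\section{Definitions}

We use the model of~\cite{EGGJLZ}.
A subset of $\nats^d$ is \emph{semilinear} if it is a finite union of sets of the form $\vec v_0+\nats\vec v_1+\cdots+\nats\vec v_m$ with $\vec v_0,\ldots,\vec v_m\in\nats^d$.
We need only three such sets:
\[
C_{=}=\nats(1,1),\qquad
C_{<}=(0,1)+\nats(1,1)+\nats(0,1),\qquad
C_{\geqslant}=\nats(1,1)+\nats(1,0).
\]
They consist of the pairs $(s,t)\in\nats^2$ with $s=t$, $s<t$, and $s\geqslant t$, respectively.

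A \emph{Parikh automaton} $(\aut,C)$ over an alphabet $\Sigma$ consists of a semilinear set $C\subseteq\nats^d$ and a finite automaton $\aut=(Q,\Sigma\times D,q_I,\Delta,F)$, where $D\subseteq\nats^d$ is finite.
Thus, every transition in $\Delta$ carries a letter and a vector.
A \emph{run} is a finite sequence of consecutive transitions that starts in $q_I$.
It is a run \emph{on} the word spelled by its letters, and its \emph{image} is the sum of its vectors.
It is \emph{accepting} if its last state is in $F$ and its image is in $C$.
The automaton accepts the words on which it has an accepting run.
It is \emph{deterministic} if no two transitions leaving the same state carry the same letter.

We call two runs \emph{equivalent} if they have the same last state and the same image.
Equivalent runs are either both accepting or both not accepting.
A \emph{loop} is a segment of a run that starts and ends in the same state; it need not be a simple cycle.

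\section{History-deterministic Parikh Automata}

In this section, we recall resolvers and the two witness languages.

For a function $r\colon\Sigma^+\to\Delta$, write
\[
r^*(a_1\cdots a_n)=r(a_1)\,r(a_1a_2)\cdots r(a_1\cdots a_n).
\]
So, if $u$ is a prefix of $w$, then $r^*(u)$ is a prefix of $r^*(w)$.
The function $r$ is a \emph{resolver} if $r^*(w)$ is an accepting run on $w$ whenever the automaton accepts $w$.
An HDPA is a PA that has a resolver.
A DPA, completed by a rejecting sink if necessary, has the resolver that always takes the only available transition.

From now on, $\Sigma=\set{a,b}$.

\begin{example}
\label{ex_N}
The language
\[
N=\set{w\in\Sigma^*\mid \text{some prefix of $w$ has more $b$'s than $a$'s}}
\]
is accepted by an HDPA with initial state $p$, accepting state $f$, and semilinear set $C_<$.
From $p$, it reads $a$ with vector $(1,0)$ and $b$ with vector $(0,1)$, and either stays in $p$ or moves to $f$.
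In $f$, it loops on both letters with vector $(0,0)$.
Hence, a run is accepting exactly if it enters $f$ at the end of a prefix with more $b$'s than $a$'s.
A resolver does so at the end of the shortest such prefix.
\end{example}

\begin{example}
\label{ex_E}
The language
\[
E=\Sigma^*\cdot\set{a^mb^m\mid m\geqslant1}
\]
is accepted by a PA with initial state $p$, a further state $q$, accepting state $f$, and semilinear set $C_=$.
In $p$, it loops on both letters with vector $(0,0)$.
It also has $a$-transitions $p\to q$ and $q\to q$ with vector $(1,0)$, and $b$-transitions $q\to f$ and $f\to f$ with vector $(0,1)$.
Thus, it skips a prefix, reads a suffix $a^sb^t$ with $s,t\geqslant1$, and tests whether $s=t$.
\end{example}

\section{Expressiveness}

In this section, we show that no DPA accepts $N$ and that no HDPA accepts $E$.
Both proofs use the words
\[
w_n=ab\,a^2b^2\cdots a^nb^n\qquad(n\geqslant1).
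\]
Each of them is a prefix of the next, and all of them lie in $E\setminus N$.

\begin{lemma}
\label{lemma_swap}
Let $\rho$ be a run on $w_n$ of a PA with state set $Q$, where $n>2|Q|$.
Then, for some $k\leqslant n$, the prefix of $\rho$ that reads $w_k$ is equivalent to a run on a word $w'\in N\setminus E$.
\end{lemma}

\begin{proof}
For $1\leqslant m\leqslant n$, let $q_m$ be the state of $\rho$ between the blocks $a^m$ and $b^m$.
As $n>2|Q|$, there are $i<j<k$ with $q_i=q_j=q_k$.
Cut $w_k$ at these three places:
\[
w_k=\underbrace{ab\cdots a^i}_{u}\ \underbrace{b^i\cdots a^j}_{x}\ \underbrace{b^j\cdots a^k}_{y}\ b^k .
\]
The factors $x$ and $y$ are read along two loops at $q_i$.
Taking these loops in the opposite order gives an equivalent run on $w'=uyxb^k$.
This word begins with $ub^j$, which has $j-i>0$ more $b$'s than $a$'s, so $w'\in N$.
It ends with $ba^jb^k$, where $0<j<k$, so $w'\notin E$.
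\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.45]
\begin{scope}
\draw[gray] (0,0)--(12,0);
\draw[thick] (0,0)--(1,1) (9,3)--(12,0);
\draw[ultra thick,dashed] (1,1)--(2,0)--(4,2);
\draw[ultra thick] (4,2)--(6,0)--(9,3);
\fill (1,1) circle (.2) (4,2) circle (.2) (9,3) circle (.2);
\node at (2.2,1.4) {$x$};
\node at (6,1.4) {$y$};
\node at (6,-2) {$w_3=uxyb^3\in E\setminus N$};
\end{scope}
\begin{scope}[xshift=16cm]
\draw[gray] (0,0)--(12,0);
\draw[thick] (0,0)--(1,1) (9,3)--(12,0);
\draw[ultra thick] (1,1)--(3,-1)--(6,2);
\draw[ultra thick,dashed] (6,2)--(7,1)--(9,3);
\fill (1,1) circle (.2) (6,2) circle (.2) (9,3) circle (.2);
\node at (3,.6) {$y$};
\node at (7.2,2.4) {$x$};
\node at (6,-2) {$w'=uyxb^3\in N\setminus E$};
\end{scope}
\end{tikzpicture}
\caption{The swap for $(i,j,k)=(1,2,3)$. An $a$ is a step up and a $b$ is a step down.}
\label{fig_swap}
\end{figure}

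Figure~\ref{fig_swap} shows the smallest instance.
In the pumping lemmata of~\cite{CFM11,EGGJLZ}, the factor that moves labels a short cycle and may start anywhere in the word, which is the source of the case distinctions.
Here the loops may be long, but we prescribe where they can start and end.

Both separations now follow.

\begin{theorem}[{\cite[Theorem~1]{EGGJLZ}}]
\label{thm_sep}
The classes of accepted languages satisfy $\mathrm{DPA}\subsetneq\mathrm{HDPA}\subsetneq\mathrm{PA}$.
\end{theorem}

\begin{proof}
The inclusions hold by definition.
By Examples~\ref{ex_N} and~\ref{ex_E}, it remains to rule out a DPA for $N$ and an HDPA for $E$.
In both arguments, $n$ exceeds twice the number of states.

Suppose a DPA accepts $N$.
It has a run on $w_n$, since $w_nb\in N$.
Lemma~\ref{lemma_swap} yields equivalent runs on some $w_k$ and some $w'\in N$.
The latter is the only run on $w'$, so it is accepting.
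Hence, the automaton accepts $w_k\notin N$, a contradiction.

Suppose an HDPA with resolver $r$ accepts $E$.
Since $w_n\in E$, the sequence $r^*(w_n)$ is a run on $w_n$.
By Lemma~\ref{lemma_swap}, one of its prefixes $r^*(w_k)$ is equivalent to a run on some $w'\notin E$.
But $r^*(w_k)$ is accepting, since $w_k\in E$.
Hence, the automaton accepts $w'$, a contradiction.
\end{proof}

\begin{remark}
Lemma~\ref{lemma_swap} also gives the result of~\cite[Proposition~11]{CFM13} on which the original proof relies: no PA accepts $\Sigma^*\setminus N$.
Such a PA would have an accepting run on $w_n$ for every $n$.
For large $n$, replacing the prefix provided by the lemma with the equivalent run yields an accepting run on a word that starts with $w'$, and is therefore in $N$.
In particular, HDPA are not closed under complement.
\end{remark}

\subsection{History-determinism vs.\ Unambiguity}

The proof of the main theorem is complete.
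We now apply the same swap to the two notions of unambiguity considered in~\cite{EGGJLZ}.

A \emph{weakly-unambiguous} PA (WUPA)~\cite{BCKN20} is a PA with at most one accepting run on each word.
An \emph{unambiguous constrained automaton} (UCA)~\cite{CFM13} is a finite automaton, possibly with $\varepsilon$-transitions, that has at most one run to an accepting state on each word, together with a semilinear set.
Such a run is accepting if the vector that counts its uses of each transition lies in this set.
In both models, an accepted word has exactly one accepting run, and whether a run is accepting depends only on its last state and its multiset of transitions.

\begin{theorem}[{cf.~\cite[Theorem~2]{EGGJLZ}}]
\label{thm_unamb}
The language $E$ is accepted by a UCA and by a WUPA, while $N$ is accepted by neither.
Hence, HDPA are incomparable in expressive power with each of these two models.
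\end{theorem}

\begin{proof}
A word is in $E$ exactly if it equals $za^sb^t$ with $s\geqslant t\geqslant1$, where $z$ is empty or ends in $b$.
In Example~\ref{ex_E}, add a nonaccepting state $p'$, and replace the $a$-loop at $p$ by $a$-transitions $p\to p'$ and $p'\to p'$ and a $b$-transition $p'\to p$, all with vector $(0,0)$.
Now a run that ends in $f$ must enter $q$ with the first letter of the last maximal block of $a$'s, and this determines the run.
With the set $C_{\geqslant}$, we obtain a WUPA for $E$.
Stating the same inequality in terms of transition counts gives a UCA.

Now suppose that a UCA or a WUPA with state set $Q$ accepts $N$.
Fix a linear order on $Q$, and let $n=2|Q|$ and $B_m=b^ma^{m+1}$.
For every permutation $\pi$ of $\set{1,\ldots,n}$, let
\[
v_\pi=a\,B_{\pi(1)}\cdots B_{\pi(n)} .
\]
These $n!$ words are distinct, as $\pi$ lists the lengths of the maximal blocks of $b$'s.
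The prefix preceding $B_{\pi(t)}$ has exactly $t$ more $a$'s than $b$'s.
So $v_\pi\notin N$ if and only if $\pi(t)\leqslant t$ for all $t$, that is, if and only if $\pi$ is the identity.
Therefore, the set $R$ of all accepting runs on the words $v_\pi$ has $n!-1$ elements, which is an odd number.

We reach a contradiction by splitting $R$ into pairs.
For $\rho\in R$, list the $n+1$ states reached immediately after reading the initial $a$ and the last letter of each factor $B_{\pi(t)}$.
Some state occurs at least three times in this list; let $q$ be the least one.
Its first three occurrences in the list delimit two consecutive loops.
Let $\rho'$ be the run obtained by swapping them.
It is accepting and reads the factors $B_m$ in a different order, so $\rho'\in R$ and $\rho'\neq\rho$.
The swap changes the list from
\[
\alpha\,q\,\beta\,q\,\gamma\,q\,\delta
\qquad\text{to}\qquad
\alpha\,q\,\gamma\,q\,\beta\,q\,\delta ,
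\]
where $\alpha$, $\beta$, and $\gamma$ do not contain $q$.
Applied to $\rho'$, the rule thus selects the same state and the same two loops, so $(\rho')'=\rho$.
Hence, $|R|$ is even, a contradiction.

The last claim follows, since an HDPA accepts $N$ and none accepts $E$.
\end{proof}

\section{Conclusion}

One swap of two loops separates history-deterministic Parikh automata from both deterministic and nondeterministic ones.
Applied canonically to all orderings of the blocks, it also separates them from unambiguous ones.
The lower bounds use only that there are finitely many states and that reordering a run, while keeping its last state, does not affect acceptance.
They therefore remain valid if $\nats^d$ is replaced by any commutative monoid and $C$ by any subset of it.

\end{document}
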